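\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{fact}[definition]{Fact}
\newtheorem{claim}[definition]{Claim}
\newtheorem{corollary}[definition]{Corollary}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\om}{\omega}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Pp}{\mathcal{P}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\Ll}{\mathcal{L}}
\newcommand{\Tt}{\mathcal{T}}
\newcommand{\Uu}{\mathcal{U}}
\newcommand{\OR}{\mathrm{o}}
\newcommand{\HC}{\mathrm{HC}}
\newcommand{\Lp}{\mathrm{Lp}}
\newcommand{\Ult}{\mathrm{Ult}}
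\newcommand{\Hull}{\mathrm{Hull}}
\newcommand{\Th}{\mathrm{Th}}
\newcommand{\crit}{\mathrm{crit}}
\newcommand{\lh}{\mathrm{lh}}
\newcommand{\cd}{\mathrm{cd}}
\newcommand{\AD}{\mathsf{AD}}
\newcommand{\DC}{\mathsf{DC}}
\newcommand{\rS}{\mathrm{r}\Sigma}
\newcommand{\bS}{\mathbf{r\Sigma}}
\newcommand{\ins}{\trianglelefteq}
\newcommand{\pins}{\triangleleft}
\newcommand{\sats}{\vDash}
\newcommand{\sub}{\subseteq}
\newcommand{\rest}{\mathord{\upharpoonright}}
\newcommand{\conc}{{}^\frown}
\newcommand{\core}{\mathfrak{C}}
\newcommand{\gO}{{{}^{\mathrm{g}}\Omega}}
\newcommand{\GO}{{{}^{\mathrm{G}}\Omega}}
\newcommand{\seq}[1]{\langle #1\rangle}

\begin{document}
\title{Scales in hybrid mice over $\RR$\\ without mouse capturing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that if a sound, countably iterable mouse $\M$ over $\RR$ satisfies $\AD$ and ends a weak gap, then the first pointclass $\bS_{n+1}^\M$ containing a new set of reals has the scale property. The theorems of Steel and of Schlutzenberg and Trang require in addition either determinacy beyond $\M$, or mouse capturing, or a restriction on the form of $\M$. Our result holds for ordinary mice and for strategy mice, under any first-order rule for selecting the trees whose branches are added. We also construct the scales at the beginning of a gap in this generality. In particular, both the g-organized and the $\Theta$-g-organized hierarchies are covered.
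\end{abstract}

\section{Introduction}

A core model induction moves up through the levels of a mouse over the reals, and its main steps occur where new scales appear. Steel located these places for $L(\RR)$ in \cite{LR}, and for $\Lp(\RR)=K(\RR)$ in \cite{KR} and \cite{weakgap}. Schlutzenberg and Trang \cite{ST} extended the analysis to the stack $\Lp^{\GO}(\RR,\Upsilon)$ of $\Theta$-g-organized $\Omega$-mice, where $\Omega$ is a nice iteration strategy or operator and $\Upsilon\sub\HC$ is self-scaled.

The difficult case is the end of a weak gap. Suppose that $\M\sats\AD$ ends the weak gap $[\alpha,\beta]$, and let $n$ be least such that $\rho_{n+1}^\M=\om$. One wants to show that $\bS_{n+1}^\M$ has the scale property. No further hypothesis is needed in $L(\RR)$, nor for Cunningham's mice with a single measure \cite{Cun}. For general mice, the conclusion has been known under any one of the following assumptions:
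\begin{enumerate}[label=--]
\item $\J(\M)\sats\AD$ (\cite[Theorem 4.16]{KR}, \cite[Theorem 5.17]{ST}).
\item $\M$ has a restricted form above $\Theta^\M$; in the terminology of \cite{ST}, it is self-analysed or self-coded (\cite[Theorem 4.17]{KR}, \cite[Theorem 5.22]{ST}).
\item $\Sigma_1^{\M|\alpha}$ is captured by mice with strategies in $\M|\alpha$ (\cite[Theorem 0.1]{weakgap}, \cite[Theorem 5.26]{ST}). In \cite{ST} these mice must be super-small, and one must have $\Omega\rest\HC\in\M|\alpha$.
\end{enumerate}

We prove that none of these is needed. Our main result, Theorem \ref{thm:weak}, gives the conclusion of \cite[Theorem 5.26]{ST} with the capturing hypothesis and the requirement $\Omega\rest\HC\in\M|\alpha$ both deleted. For levels of $\Lp^{\GO}(\RR,\Upsilon)$ it contains all three theorems of \cite{ST} just listed. As far as we know, it is new already for $\Lp(\RR)$. It also describes the scales. For an appropriate real $w$, the relations on $\RR$ which are $\rS_{n+1}$-definable elements of $\M$, from $w$ and the standard parameters, form a self-justifying system. The list of \emph{all} prewellorders in this family is a scale on each of its members.

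The proof does not depend on how the strategy is fed in. In \cite{ST}, $\Theta$-g-organization was introduced because two steps did not go through for g-organized mice. These concern the levels of limit length which begin a gap and carry a branch predicate, and the ends of weak gaps. Theorems \ref{thm:begin} and \ref{thm:weak} handle both, for every strategy with hull condensation and every first-order rule for selecting trees. We do not revisit the theorems on the nonexistence of scales.

The overall plan is Steel's: produce a model with the right reals and theory, use an embedding of its ordinals to show that it is iterable, and identify it by comparison. In \cite{KR} and \cite{ST} the model is described by a player in a closed game. One must then show that the sets of winning positions belong to $\M$. This involves deciding which finite maps on ordinals extend to embeddings, and it is here that the extra determinacy is used. Our argument has three new features.

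First, it uses no closed game. We start with a sequence of reals along which every prewellorder in a countable family is eventually constant. Using the norm constructions behind the periodicity theorems (see \cite{Mos}, \cite{coind}), we enlarge it to a substructure of an ultrapower $\M^\om/U$ which has a copy of each real and only standard ordinals. The embedding of ordinals is then given, and never has to be computed. Second, we show directly that such a substructure is iterable, by copying trees into ultrapowers. This replaces the analysis of the local $\mathrm{HOD}$. Third, a branch predicate at the beginning of a gap turns out to be redundant; here we use an argument of Kechris and Woodin \cite{KW}. Our use of solidity witnesses to prove soundness follows the proof of \cite[Theorem 5.17]{ST}.

In \S\ref{sec:mice} we collect the facts about strategy mice that we need. Stable sequences of reals are the subject of \S\ref{sec:stable}, and the iterability argument is in \S\ref{sec:lift}. The scales are constructed in \S\ref{sec:scales}.

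\subsection{Conventions and Notation}

The background theory is $\mathsf{ZF}$. Terms being defined appear in \textbf{boldface}. Unexplained notation is that of \cite{ST}. Thus $\OR(\M)$ is the ordinal height of $\M$ and $l(\M)$ is its length. The full language of premice is $\Ll^+$, and $\Ll^-$ is the language without the top extender predicate $E$, the top branch predicate $P$, and the constants attached to the extender. Definability, fine structure and embeddings refer to $\core_0(\M)$, which we usually identify with $\M$. Cores contain the base, so $\rho_{n+1}^\M=\om$ means that $\M$ projects to its reals. We write $\bS_{n+1}$ for the boldface version of $\rS_{n+1}$.

We identify norms with their prewellorders. A \textbf{self-justifying system} is a countable family of relations on $\RR$, closed under complements, each of whose members has a scale whose prewellorders lie in the family. When $\M$ is said to satisfy that something is a scale, this refers to sequences in $\M$.

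\section{Strategy mice over the reals}\label{sec:mice}

Fix an iteration strategy $\Sigma$ with hull condensation for a countable transitive structure $\Pp$. Fix a formula $\varphi\in\Ll^+$, and let $X=(\Sigma,\varphi)$. By \textbf{premouse} we mean an $X$-premouse with $\Psi=\emptyset$, as in \cite[Definition 2.31]{ST}. So $\varphi$ selects the trees on $\Pp$ whose $\Sigma$-branches are added. Iteration strategies are required to produce $X$-premice, as in \cite[Definition 2.39]{ST}.

If $\varphi$ is always false, we get ordinary premice. The g-organized and $\Theta$-g-organized $\Omega$-premice are the cases $X=\gO$ and $X=\GO$; see \cite[Lemma 3.5, Definition 3.42]{ST}.

\begin{definition}
An \textbf{$\RR$-premouse} is a premouse $\M$ over $A=\hat{x}$, where $x=(\HC^\M,\Upsilon)$, such that the following hold in $\M$:
\begin{enumerate}[label=--]
\item $\Pp\in\HC$;
\item $\Upsilon\sub\HC$ is self-scaled, that is, the set $\Upsilon^\cd$ of codes for elements of $\Upsilon$ and its complement have scales analytical in $\Upsilon^\cd$;
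\item every wellfounded extensional relation on $\om$ has a transitive collapse.
\end{enumerate}
A \textbf{mouse of degree $n$} is a sound, countably $(n,\om_1+1)$-iterable $\RR$-premouse $\M$ with $\rho_{n+1}^\M=\om<\rho_n^\M$. A real \textbf{codes $\Pp$} iff it has the form $w_0\oplus w_1$, where $w_0$ is a code for $\Pp$.
\end{definition}

The clause about collapses is automatic if $\RR\sub\M$, or if $\M$ has an admissible initial segment. In particular it holds when $\M$ ends a weak gap.

Recall that a \emph{weak $0$-embedding} is a $\Sigma_0$-elementary map which is $\Sigma_1$-elementary on an $\in$-cofinal set of parameters. In types 1 and 2 it must also be $\Sigma_1$-elementary on a set of pairs cofinal in $\N|(\mu^+)^\N\times\N$, where $\N$ is the domain and $\mu$ is the critical point of its top extender.

\begin{fact}\label{fact:ST}\
\begin{enumerate}[label=\textup{(\alph*)}]
\item \textup{(\cite[2.17, 2.19, 2.25, 2.33]{ST})} Among transitive structures, being a $\varphi$-indexed possible strategy premouse of a given type is expressed by a Q-formula. In type 3 one uses a P-formula, together with wellfoundedness of the ultrapower by the top extender. These formulas are preserved downward by weak $0$-embeddings.
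\item \textup{(\cite[2.36]{ST})} Let $\N$ be an $E$-passive $\varphi$-indexed possible strategy premouse with parameter $\Pp$ and $\Psi^\N=\emptyset$, and let $\M$ be an $E$-passive premouse. Let $\pi$ be a partial map from $\N$ to $\M$ which is $\Sigma_0$-elementary on its domain and is the identity on $\Pp$. Suppose its domain contains the ordinals, the constants, and an $\in$-cofinal set on which $\pi$ is $\Sigma_1$-elementary. Then $\N$ is a premouse.
\item \textup{(Comparison; see \cite[2.43]{ST})} Of any two countable mice over the same base, one is an initial segment of the other.
\end{enumerate}
\end{fact}

\begin{lemma}\label{lem:first}
Let $\M$ be an $\RR$-premouse and $x\in\RR^\M$. Suppose that $\Q\pins\M$ is the least segment satisfying some formula $\psi(x)$. Then $\rho_\om^\Q=\om$.
\end{lemma}
\begin{proof}
Suppose not. For large $k$, $\Hull_{k+1}^\Q(A\cup\{\vec p_k^{\,\Q}\})$ satisfies $\psi(x)$ and contains the finitely many projecta and solidity witnesses of $\Q$. Its collapse is then $(k+1)$-sound, with $(k+1)$st projectum $\om$. By ${<}\om$-condensation, which proper segments satisfy by definition \cite[2.23, 2.24]{ST}, the collapse is a proper segment of $\Q$. This is a contradiction.
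\end{proof}

Let $\M$ be an $n$-sound $\RR$-premouse with $\rho_n^\M>\om$. Its \textbf{reduct} $\W$ is $\M$ itself if $n=0$. Otherwise $\W$ is $\M$ cut off at $\rho_n^\M$, with the top predicates replaced by an amenable predicate coding the $\rS_n$ theory of $\vec p_n^{\,\M}$ with parameters from $\W$. We use the following standard facts; see \cite[\S2]{MS}, \cite{SZ} and \cite[2.4]{ST}.

\begin{fact}\label{fact:reduct}\
\begin{enumerate}[label=\textup{(\alph*)}]
\item Every set of reals in $\M$ is in $\W$. Every element of $\M$ has the form $\tau(a,\vec p_n)$, with $a\in\W$ and $\tau$ an $\rS_n$ Skolem term (the identity, if $n=0$).
\item The $\rS_{n+1}$ statements about $\tau(a,\vec p_n)$ translate into $\Sigma_1$ statements about $a$ over $\W$, and the latter translate into $\rS_{n+1}$ statements about $(a,\vec p_n)$. The translations are recursive and independent of $\M$.
\item There is a uniformly $\Sigma_1$ partial map $h^\M$ from $\RR^\M\times\OR(\M)^{<\om}$ onto $\M$. For each $a\in\W$ there is a function $h\in\W$, $\Sigma_1^\W$-definable from $a$, which maps $\RR^\M\times I$ onto a transitive set containing $a$, where $I$ is a set of finite tuples of ordinals.
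\end{enumerate}
\end{fact}

\section{Stable sequences}\label{sec:stable}

\begin{definition}
Let $K$ be a transitive rud closed set with $\RR^K\in K$ and $K\sats\DC_\RR$. A family $\C$ of relations on $\RR^K$ is \textbf{adequate} for $K$ iff:
\begin{enumerate}[label=--]
\item $\C$ contains the arithmetical relations, and is closed under Boolean operations, real quantifiers and recursive substitution;
\item $\C$ has an enumeration $\seq{B_k}_{k<\om}$ with $\{(k,x)\mid x\in B_k\}\in K$;
\item in $K$, every section of a member of $\C$ is determined.
\end{enumerate}
Work in $K$. A \textbf{$\C$-norm} is a prewellorder of some $\RR^m$ which belongs to $\C$. A sequence $\seq{x_i}_{i<\om}$ from $\RR^m$ is \textbf{stable} iff for each $\C$-norm on $\RR^m$, all but finitely many $x_i$ lie in a single equivalence class.
\end{definition}

Each digit of $x$ gives a $\C$-norm, and so does the truth value of ``$x\in B$'' for $B\in\C$. So a stable sequence converges, and it is eventually in or eventually out of each member of $\C$. Projections of stable sequences are stable.

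\begin{lemma}\label{lem:step}
Work in $K$, and let $\seq{x_i}$ be a stable sequence from $\RR^m$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Suppose $B\in\C$ and $\exists y\,B(x_i,y)$ for all large $i$. Then there is $\seq{y_i}$ such that $\seq{(x_i,y_i)}$ is stable and $B(x_i,y_i)$ for all large $i$.
\item For each $y\in\RR$ there is $\seq{y_i}$ converging to $y$ such that $\seq{(x_i,y_i)}$ is stable.
\end{enumerate}
\end{lemma}
\begin{proof}
List the $\C$-norms on $\RR^{m+1}$, and let $\preceq_k$ be the lexicographic combination of the first $k+1$ of them. It suffices to make $(x_i,y_i)$ eventually constant in each $\preceq_k$.

(a) For large $i$, choose $y_i$ so that $(x_i,y_i)$ is $\preceq_i$-minimal subject to $B(x_i,y_i)$. Then it is also $\preceq_k$-minimal for each $k\leq i$. Comparing the $\preceq_k$-minima of the sections $B_x$, with empty sections placed last, defines a $\C$-norm on $\RR^m$. This norm is eventually constant on the $x_i$. So $(x_i,y_i)$ is eventually constant in $\preceq_k$.

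(b) We use the fake supremum. For $s\in\om^{<\om}$, let $H_{k,s}(x,x')$ be the game in which I and II alternately play the digits of $u$ and $v$, and II wins iff
\[ (x,s\conc u)\preceq_k(x',s\conc v). \]
Put $x\preceq_{k,s}x'$ iff II has a winning strategy. This relation is in $\C$, and it is reflexive and transitive.

If $x\not\preceq_{k,s}x'$, then I wins. So there is a map $c$ such that $c(v)(l)$ depends only on $v\rest l$, and $(x',s\conc v)\prec_k(x,s\conc c(v))$ for all $v$. This gives $x'\preceq_{k,s}x$. An infinite descending sequence in $\preceq_{k,s}$ would give such maps $c_j$, then reals $u_j$ with $u_j=c_j(u_{j+1})$, and so a descending sequence in $\preceq_k$. Hence $\preceq_{k,s}$ is a $\C$-norm.

By stability there is a nondecreasing unbounded function $i\mapsto k(i)$ such that for all large $i$, II wins $H_{k(i),\,y\rest k(i)}(x_{i+1},x_i)$. Choose winning strategies. They give maps $f_i$, from the set of reals extending $y\rest k(i)$ into itself, such that $f_i(u)\rest l$ depends only on $u\rest l$ and
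\[ (x_{i+1},u)\preceq_{k(i)}(x_i,f_i(u)). \]
Let $y_i=\lim_j f_i\circ\dots\circ f_j(y)$. The limit exists because $f_j(y)$ extends $y\rest k(j)$. We have $y_i\to y$ and $y_i=f_i(y_{i+1})$. So for each $k$, the sequence $\seq{(x_i,y_i)}$ is eventually nonincreasing in $\preceq_k$, and therefore eventually constant.
\end{proof}

We apply maps on reals to tuples coordinatewise.

\begin{lemma}\label{lem:system}
Suppose $K$ is countable, and $\seq{x_i}\in K$ is stable with limit $x$. Then there are maps $s_i:\RR^K\to\RR^K$, for $i<\om$, such that:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $s_ix=x_i$ for all large $i$.
\item For each tuple $y$, the sequence $\seq{s_iy}$ is in $K$, is stable, and converges to $y$.
\item If $B\in\C$ and $\exists z\,B(s_iy,z)$ for all large $i$, then there is $z\in\RR^K$ such that $B(s_iy,s_iz)$ for all large $i$.
\end{enumerate}
\end{lemma}
\begin{proof}
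Call an $\om$-sequence of reals in $K$ a \emph{column}. Start with the columns making up $\seq{x_i}$. Add columns one at a time by Lemma \ref{lem:step}, so that any finitely many are jointly stable. In $\om$ steps we can arrange that each real of $K$ is the limit of a column, and that each instance of \ref{lem:step}(a) concerning finitely many columns is witnessed by a column.

Two columns with the same limit are eventually equal. For otherwise they are eventually unequal, and the position of their first disagreement is eventually constant by stability, so their limits differ. Now let $s_iy$ be the $i$th entry of the first column converging to the real $y$.
\end{proof}

\section{Lifting into ultrapowers}\label{sec:lift}

In this section we assume $\mathsf{AC}$ and fix a nonprincipal ultrafilter $U$ on $\om$. For a structure $\M$, let $\M^*=\M^\om/U$, and let $[a_i]$ be the class of $\seq{a_i}_{i<\om}$. The classes of constant sequences are called \textbf{standard}, and are identified with the elements of $\M$.

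Of course $\M^*$ is illfounded. But statements about the preservation of formulas, such as the last sentence of \ref{fact:ST}(a) and the Shift Lemma, apply to maps into $\M^*$ by \L o\'s's theorem.

\begin{definition}\label{dfn:lift}
Let $\M$ be a $k$-sound $\RR$-premouse and $\N$ a transitive $\Ll^+$-structure. A map $\sigma:\N\to\M^*$ is a \textbf{$k$-lift} iff:
\begin{enumerate}[label=--]
\item $\sigma$ is a weak $0$-embedding, and sends $A$-cardinals to $A$-cardinals;
\item if $k>0$, then $\N$ is $k$-sound and $\sigma$ maps $T_k^\N$ into $T_k^{\M^*}$;
\item $\sigma$ is the identity on $\Pp\cup\{\Pp\}$;
\item $\sigma(\xi)$ is standard for every ordinal $\xi$ of $\N$.
\end{enumerate}
\end{definition}

Here $T_k$ is the predicate for $\rS_k$ theories of bounded sets of parameters, and $A$-cardinals are computed relative to the base. The first two clauses imply that $\sigma$ is \emph{$k$-lifting} and \emph{c-preserving} in the sense of \cite[\S2]{Sch}. The next lemma shows that the last clause survives taking ultrapowers.

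\begin{lemma}\label{lem:shift}
Let $\sigma:\N\to\M^*$ be a $k$-lift. Let $E,F$ be extenders over $\N,\M$, with $\Theta^\N<\kappa=\crit(E)<\rho_k^\N$ and $\crit(F)=\sigma(\kappa)$. Let $\psi$ map the support of $E$ into that of $F$, in such a way that
\[ Y\in E_a\iff\sigma(Y)\in(F_{\psi(a)})^*. \]
Let $k'\geq k$ be such that $\Ult_{k'}(\M,F)$ is defined. Then the Shift Lemma map
\[ \sigma':\Ult_k(\N,E)\to\Ult_{k'}(\M,F)^* \]
sends ordinals to standard ordinals.
\end{lemma}
\begin{proof}
Let $[a,f]$ be an ordinal, where $f(u)=\tau(u,q)$ for an $\rS_k$ term $\tau$. If $k=0$, read $f=q$ and $\tau(u,q)=q(u)$. Write $q=h^\N(x,\xi)$, where $x$ is a real and $\xi$ is a tuple of ordinals. For $x'\in\RR^\N$ and $u\in[\kappa]^{|a|}$, let
\[ g(x',u)=\tau(u,h^\N(x',\xi)), \]
if this is defined and is an ordinal. When $k=0$, we count only those computations of $h^\N$ which are witnessed in a fixed level $\Ss_\gamma$ of $\N$, large enough for $x$. Define $g^\M$ over $\M$ in the same way, from the \emph{standard} parameters $\sigma(\xi)$ and $\sigma(\gamma)$. Let $\sigma(x)=[x_i]$. Then $\sigma'([a,f])$ is represented by the sequence
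\begin{equation}\label{eq:rep}
i\mapsto[\psi(a),\,g^\M(x_i,\cdot)]_F.
\end{equation}

Put $x'\leq_ux''$ iff $g(x',u)\leq g(x'',u)$, both being defined. The set $\{(u,x',x'')\mid x'\leq_ux''\}$ belongs to $\N$, and $\sigma$ sends it to the corresponding set for $g^\M$. If $k=0$, this holds because the set is $\Sigma_0$-definable from $\Ss_\gamma$, $\kappa$ and $\xi$. If $k>0$, it holds because the set can be read off from $\Th_{\rS_k}^\N(A\cup\kappa\cup\{\xi\})\in T_k^\N$.

Each $\leq_u$ has its rank function in $\N|\Theta^\N$, by \cite[2.7, 2.8]{ST}. So the function sending $u$ to the rank of $x$ in $\leq_u$ belongs to $\N$, and its values are below $\Theta^\N<\kappa$. It therefore has a constant value $\eta$ on some $Y\in E_a$.

Let $\sigma(Y)=[Y_i]$. For $U$-almost all $i$, we have $Y_i\in F_{\psi(a)}$, and for all $u\in Y_i$,
\[ g^\M(x_i,u)\text{ is the }\sigma(\eta)\text{th element of }\{g^\M(x',u)\mid x'\in\RR^\M\}. \]
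Since $\sigma(\eta)$ is standard, for any two such indices $i,j$ the functions $g^\M(x_i,\cdot)$ and $g^\M(x_j,\cdot)$ agree on $Y_i\cap Y_j$. So (\ref{eq:rep}) is constant modulo $U$.
\end{proof}

\begin{lemma}\label{lem:pm}
Let $\sigma:\N\to\M^*$ be a $0$-lift. If $\M$ is type 3, suppose that $\Ult(\M|(\mu^+)^\M,F^\M)$ is wellfounded and that its proper segments are premice. Then $\N$ is $\core_0$ of a premouse.
\end{lemma}
\begin{proof}
In type 3, Lemma \ref{lem:shift} shows that $\Ult(\N|(\mu^+)^\N,F^\N)$ is wellfounded. So in all cases $\N$ is a $\varphi$-indexed possible strategy premouse, by \ref{fact:ST}(a).

Suppose $\N$ is $E$-passive. Let $\pi$ be the restriction of $\sigma$ to the points with standard image. If $\sigma$ is $\Sigma_1$-elementary on a cofinal set $Y$, then it is also $\Sigma_1$-elementary on the set of least $\Ss$-levels containing the various $y\in Y$. These levels are cofinal, and they have standard images because they are indexed by ordinals. So \ref{fact:ST}(b) applies to $\pi$.

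If $\N$ is $E$-active, then all its branch information is carried by its $E$-passive proper segments. Each of these has an elementary $0$-lift into the ultrapower of a premouse. This lift is a restriction of $\sigma$ or, in type 3, of the Shift Lemma map just used. So the first case applies to these segments.
\end{proof}

\begin{lemma}\label{lem:iter}
Let $\M$ be $(k,\om_1+1)$-iterable and $\sigma:\N\to\M^*$ a $k$-lift. Then $\N$ is a $(k,\om_1+1)$-iterable premouse.
\end{lemma}
\begin{proof}
Fix a strategy $\Lambda$ for $\M$. Along with a $k$-maximal tree $\Tt$ on $\N$, we build a tree $\Uu$ on $\M$ via $\Lambda$, and $\deg^\Tt(\alpha)$-lifts
\[ \sigma_\alpha:M^\Tt_\alpha\to(M^\Uu_\alpha)^*,\qquad\sigma_0=\sigma. \]
We use the usual copying construction, which propagates c-preserving lifting embeddings \cite[\S2]{Sch}. Each copy map comes from earlier ones by restriction to an initial segment, by the Shift Lemma, or by a direct limit. Its elementarity, agreement and commutativity are verified by transferring formulas, and this works equally for the targets $(M^\Uu_\alpha)^*$. We must check that the construction calls for an actual tree on $\M$, and that the other requirements of \ref{dfn:lift} persist.

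Consider a successor step. The extender $E^\Tt_\alpha$ is the top extender of $M^\Tt_\alpha$ or is determined by its index. Its critical point, its natural length, and the segment to which it is applied are also given by ordinals. By induction the images of these ordinals are standard. So they specify an extender of $M^\Uu_\alpha$, and a legal next step of $\Uu$. By Lemma \ref{lem:shift}, $\sigma_{\alpha+1}$ sends ordinals to standard ordinals.

If $M^\Tt_\alpha$ is type 3, then ordinals above the squash are moved by the Shift Lemma map for the top extender. Depending on the image of $\nu(F)$, one may have to insert the top extender into $\Uu$, or use a segment of it; see \cite[pp.~1624--1625]{outline}. Lemma \ref{lem:shift} applies to this map too. So these adjustments also involve only standard ordinals, and they are made as usual.

At a limit $\lambda$, the strategy $\Lambda$ chooses a branch, $\Tt$ follows it, and $\sigma_\lambda$ is defined by commutativity. Every ordinal of the direct limit comes from an earlier model, so its image is standard. In particular all models of $\Tt$ are wellfounded, including the one at stage $\om_1$.

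The maps $\sigma_\alpha$ agree with $\sigma$ on the base, so they fix $\Pp$ and its elements. In positive degree they are $\Sigma_1$-elementary, and hence weak $0$-embeddings. In degree $0$, consider the iteration map leading to $M^\Tt_\alpha$ from the last drop in model or degree, or from $\N$ if there is none. It is cofinal, and continuous at $\mu^+$ in the active case. Both it and its copy are $\Sigma_1$-elementary. By commutativity it carries the sets witnessing weak $0$-elementarity to such sets for $\sigma_\alpha$.

Finally, for $\alpha<\om_1$, $M^\Tt_\alpha$ is a premouse by Lemma \ref{lem:pm}. The type 3 hypothesis of that lemma holds because the ultrapower in question is, apart from top predicates, an initial segment of the model obtained by extending $\Uu$ with the top extender of $M^\Uu_\alpha$.
\end{proof}

\section{Scales}\label{sec:scales}

\subsection{Limit premice}\label{sub:limit}

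In this subsection $\M$ is a countable mouse of degree $n$, and $w\in\RR^\M$ codes $\Pp$. We are given a countable $K$ with $\M\in K$ and $\RR^K=\RR^\M$, a family $\C$ adequate for $K$ and containing $\{w\}$ and $\Upsilon^\cd$, and maps $s_i$ as in Lemma \ref{lem:system}.

Let $\Lambda$ be an iteration strategy for $\M$, and let $t$ be a real coding $K$ and the maps $s_i$. As in the proof of \cite[2.45]{ST}, we pass to $L^{\Lambda,\Sigma}[t]$, where $\mathsf{AC}$ holds and $\M$ remains iterable. The conclusions we draw about $\M$ and the $s_i$ are absolute. Fix $U$ there, and for $y\in\RR^\M$ let $\hat y=[s_iy]\in\M^*$.

\begin{lemma}\label{lem:limit}
Let $Z$ be a $\Sigma_0$-elementary substructure of $\M^*$, closed under the rank function. Suppose that the ordinals of $Z$ are standard, and that its reals are exactly the $\hat y$. Then there are a transitive $\N$, with the same base as $\M$, and an isomorphism $\sigma:\N\to Z$. We have $\sigma(y)=\hat y$ for each real $y$, and $\sigma$ fixes $w$ and each element of $\Pp\cup\{\Pp\}$.

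If also $\sigma$ is an $n$-lift, and $\N$ is $(n+1)$-sound with $\rho_{n+1}^\N=\om$, then $\N\ins\M$.
\end{lemma}
\begin{proof}
$Z$ is extensional, and it is wellfounded because its ranks are standard. Since $s_iy\to y$, the real $\hat y$ collapses to $y$. So $\RR^\N=\RR^\M$, and decoding gives $\HC^\N=\HC^\M$.

A real $y$ codes an element of $\Upsilon^\N$ iff $s_iy\in\Upsilon^\cd$ for all large $i$. The norms of the scales on $\Upsilon^\cd$ and its complement are in $\C$. So they are eventually constant along $\seq{s_iy}$, and the condition is equivalent to $y\in\Upsilon^\cd$. Thus the bases agree.

By \ref{lem:system}(c) there is $z$ with $s_iz=w$ for all large $i$, and then $z=w$. So $\sigma$ fixes $w$, and hence fixes $\Pp$ and its elements, which are decoded from $w$.

Under the further hypotheses, $\N$ is a mouse by Lemma \ref{lem:iter}. So $\N\ins\M$ or $\M\pins\N$. In the second case $\OR(\M)<\OR(\core_0(\N))$; in type 3 this is because $\M$ projects to $\om$, and so lies below $\Theta^\N$. But $\sigma$ embeds the ordinals of $\core_0(\N)$ into those of $\M$, a contradiction.
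\end{proof}

\subsection{Scales on $\Sigma_1$ sets}

We first apply the method in its simplest form, with fully elementary embeddings. For $\Theta$-g-organized mice, the next theorem is essentially \cite[Theorem 5.1]{ST}.

\begin{theorem}\label{thm:sigma1}
Assume $\DC_\RR$. Let $\M\sats\AD$ be an $\RR$-premouse with $\RR\sub\M$ and $l(\M)>1$, all of whose proper segments are countably $(\om,\om_1+1)$-iterable. Let $w$ code $\Pp$. Then $\Sigma_1^\M(\Ll^-,\{w\})$ has the scale property.
\end{theorem}
\begin{proof}
Let $\Q\pins\M$ project to $\om$. Let $\C_\Q$ be the family of relations on $\RR$ definable over $\Q$ from $w$. It is adequate for $\J_2(\Q)$. List its norms on $\RR$ as $\seq{\leq^\Q_j}_{j<\om}$, in the order of their defining formulas.

\begin{claim}\label{clm:full}
Let $\seq{x_i}$ be stable for $\C_\Q$, with limit $x$, and suppose $\Q\sats\psi(x_i,w)$ for all $i$. Then some initial segment of $\Q$ satisfies $\psi(x,w)$. If no proper segment does, then for each $j$, $x\leq_j^\Q x_i$ for all large $i$.
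\end{claim}
\begin{proof}
Pass to a countable elementary substructure of $\J_2(\Q)$ containing $\Q$, $w$ and $\seq{x_i}$, and collapse it, keeping the notation. The norms are still wellfounded in $V$. Take $s_i$ as in \ref{lem:system}, so that \S\ref{sub:limit} applies to $\Q$. Let $Z$ consist of all $[G(s_iy)]$, where $y$ is a tuple of reals and $G$ is a function on such tuples which is definable over $\Q$ from $w$.

We have $Z\preccurlyeq\Q^*$. For suppose $\Q^*\sats\exists v\,\theta(v,[G(s_iy)])$. Let $G'(y',z)$ be $h^\Q(z,\xi)$, for the least $\xi$ such that $\theta(h^\Q(z,\xi),G(y'))$ holds in $\Q$, or $\emptyset$ if there is no such $\xi$. By \ref{lem:system}(c) there is $z$ such that $[G'(s_iy,s_iz)]$ is a witness.

The ordinal values of $G$ give a $\C_\Q$-norm, so the ordinals of $Z$ are standard. By \ref{lem:system}(c), the reals of $Z$ are the $\hat y$. Let $\sigma:\N\to Z$ be as in \ref{lem:limit}. As $\sigma$ is elementary, all the hypotheses of that lemma hold, and $\N\ins\Q$. Since $\sigma(x)=[x_i]$, we have $\N\sats\psi(x,w)$.

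Suppose no proper segment satisfies $\psi(x,w)$, so that $\N=\Q$. By elementarity, $y\leq^\Q_jy'$ iff $s_iy\leq^\Q_js_iy'$ for all large $i$. So sending the class of $y$ to the eventual class of $s_iy$ gives a strictly increasing map of a wellorder into itself. Such a map moves no point down.
\end{proof}

Let $S=\{x\mid\M\sats\Phi(x,w)\}$, where $\Phi$ is $\Sigma_1(\Ll^-)$. There is a recursive sequence of formulas $\seq{\Phi_m}_{m<\om}$ such that for $\Q\pins\M$, the segment following $\Q$ satisfies $\Phi(x,w)$ iff $\Q\sats\Phi_m(x,w)$ for some $m$. For $x\in S$, let $(\Q_x,m_x)$ be the lexicographically least such pair $(\Q,m)$. By Lemma \ref{lem:first}, $\Q_x$ projects to $\om$.

The $j$th norm on $S$ compares $l(\Q_x)$ first, then $m_x$, and then the position of $x$ in $\leq_j^{\Q_x}$. These are $\Sigma_1^\M(\Ll^-,\{w\})$ norms, uniformly in $j$, because whether $y$ precedes $x$ is decided by a formula over $\Q_x$.

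Suppose $x_i\to x$, with $x_i\in S$ and all norms eventually constant. Then $(\Q_{x_i},m_{x_i})$ has an eventual value $(\Q,m)$, and $\seq{x_i}$ is stable for $\C_\Q$. By the claim, $x\in S$ and $(\Q_x,m_x)\leq(\Q,m)$. If equality holds, the second part of the claim applies. So the norms form a scale.
\end{proof}

\subsection{Scales at the beginning of a gap}

The determinacy argument in the following proof is that of Kechris and Woodin \cite{KW}; see also \cite{Wil}.

\begin{lemma}\label{lem:branch}
Assume $\DC_\RR$. Let $\M\sats\AD$ be transitive and rud closed, with $\RR\in\M$. Let $\Tt\in\M$ be an iteration tree of limit length $\lambda$, and let $f\in\M$ map $\RR$ onto $\lambda$. Then every cofinal branch $b$ of $\Tt$ belongs to $\M$.
\end{lemma}
\begin{proof}
If $\lambda$ has cofinality $\om$, then $b$ has a countable cofinal subset. This subset is coded by a real through $f$, and $b$ is its downward closure. So assume that $\lambda$ has uncountable cofinality.

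For $c\sub\lambda$, let $G(c)$ be the game in which I and II play reals $x$ and $y$ digit by digit, and II wins iff either $f(x)\notin c$ or $f(x)<f(y)\in c$. Let $G_\eta=G([0,\eta)_\Tt)$. We first show that $G(b)$ is determined.

Suppose not. Say that a game is \emph{undetermined in} a Turing ideal $\mathcal I$ iff each strategy in $\mathcal I$ is defeated by a play in $\mathcal I$. Each real $t$ lies in a countable ideal $\mathcal I$ in which $G(b)$ is undetermined. If $\eta\in b$ is above $f``\mathcal I$, then $G_\eta$ is undetermined in $\mathcal I$ too. So we may let $\eta(t)$ be the least $\eta$ such that $G_\eta$ is undetermined in some countable ideal containing $t$. The function $t\mapsto\eta(t)$ is in $\M$.

Consider the game in which I plays $(x,r)$, II plays $(y,s)$, and the winner is the winner of the run $(x,y)$ of $G_{\eta(r\oplus s)}$. It is in $\M$, so one player has a winning strategy $\tau$. Let $\mathcal I$ witness the value of $\eta(\tau)$. Then $\eta(t)=\eta(\tau)$ for every $t\in\mathcal I$ which computes $\tau$. By imagining that the opponent's second real is $\tau$, the owner of $\tau$ obtains a strategy in $\mathcal I$ for $G_{\eta(\tau)}$ which beats every play in $\mathcal I$. This is a contradiction.

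So let $\tau$ be a winning strategy in $G(b)$. If it is for I, then the values $f(x)$, for $x$ played by $\tau$, form a cofinal subset of $b$. This subset is in $\M$, so $b\in\M$. If $\tau$ is for II, we claim that $\xi\in b$ iff
\[ \text{for all }x\text{ with }f(x)\leq_\Tt\xi,\ f(\tau(x))\text{ is }{\leq_\Tt}\text{-comparable with }\xi. \]
This condition clearly holds when $\xi\in b$. If $\xi\notin b$, then $b\cap[0,\xi]_\Tt$ has a largest element $\zeta$, because branches are closed. Take $x$ with $f(x)=\zeta$. Then $f(\tau(x))$ is an element of $b$ above $\zeta$, and so is incomparable with $\xi$. Hence again $b\in\M$.
\end{proof}

Recall that $\M$ \emph{begins a gap} iff no proper segment of $\M$ satisfies the same $\Sigma_1(\Ll^-)$ statements about reals as $\M$.

\begin{theorem}\label{thm:begin}
Under the hypotheses of Theorem \ref{thm:sigma1}, suppose that $\M$ begins a gap. Then $\bS_1^\M$ has the scale property, whether or not $\M$ is active.
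\end{theorem}
\begin{proof}
Every proper segment of $\M$ is an initial segment of some $\Q_x$ as in the proof of \ref{thm:sigma1}, for some $\Phi$. Such a $\Q_x$ is $\Sigma_1(\Ll^-)$-definable from a real, is sound, and projects to $\om$. It follows that every element of $\M$ is $\Sigma_1(\Ll^-)$-definable from a real, and that every nonzero ordinal of $\M$ is a surjective image of $\RR$ in $\M$. In particular $\M$ is $E$-passive.

Suppose $\M$ is $P$-active. Then $P^\M=\{\Tt\}\times(\OR(\M^-)+b)$, where $\Tt\in\M$ and $b$ is either of the form $[0,\gamma)_\Tt$ or a cofinal branch of $\Tt$. By Lemma \ref{lem:branch}, $b\in\M$ in both cases. So $a\mapsto a\cap P^\M$ is $\Sigma_1(\Ll^-)$ in parameters.

Thus in all cases $\bS_1^\M=\Sigma_1^\M(\Ll^-,\RR)$, and \ref{thm:sigma1} applies.
\end{proof}

\subsection{Scales at the end of a weak gap}

We come to the main theorem. If $\M$ ends a weak gap, then the hypothesis on types holds by definition \cite[5.13]{ST}. The three hypotheses in the second sentence are those of \cite[5.26]{ST}; when $\RR\sub\M$ they amount to $\DC_\RR$.

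\begin{theorem}\label{thm:weak}
Let $\M$ be a mouse of degree $n$ satisfying $\AD$. Assume $\DC_{\RR^\M}$, $\RR^{\J(\M)}=\RR^\M$ and $\J(\M)\sats\DC_\RR$. Suppose that some $\rS_{n+1}$ type realized over $\M$ is realized over no proper segment of $\M$. Then
\[ \M\sats\text{``$\bS_{n+1}$ has the scale property''.} \]

Moreover, there is $w\in\RR^\M$ with the following property. Let $\C$ be the family of relations $B\in\M$ on $\RR^\M$ such that $\{B\}$ is $\rS_{n+1}^\M(\{\vec p_{n+1},w\})$. Then every set of reals in $\M$ is a section of a member of $\C$. In $\J(\M)$, the $\C$-norms of the appropriate arity form a scale on each member of $\C$, so $\C$ is a self-justifying system.
\end{theorem}
\begin{proof}
The conclusions are first-order over $K=\J(\M)$. Using $\DC_{\RR^\M}$, we may therefore assume that $K$ is countable. Write $\RR$ for $\RR^\M$. Let $\W$ be the reduct of $\M$, let $p=p_{n+1}^\M$, and let $b$ realize the given type. For $w\in\RR$, let
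\[ D=\{a\in\W\mid\{a\}\text{ is }\Sigma_1^\W(\{p,w\})\}. \]
By soundness we can choose $w$, coding $\Pp$, so that each of the following finitely many objects has the form $\tau(a,\vec p_n)$ with $a\in D$:
\begin{enumerate}[label=--]
\item $b$;
\item the solidity witnesses for $p_1,\dots,p_{n+1}$;
\item those $\rho_m^\M$, for $1\leq m<n$, which belong to $\M$;
\item $(\mu^+)^\M$, if $\M$ is $E$-active.
\end{enumerate}

The set $D$ is closed under $\Sigma_1^\W$ functions. In particular it is closed under rudimentary functions and $\Sigma_0$ separation. The family $\C$ consists of the relations on $\RR$ which lie in $D$. Its members belong to $\M$, and it has an enumeration definable over $\M$. So $\C$ is adequate for $K$, and this uses only that $\M\sats\AD$.

Fix any stable sequence $\seq{x_i}\in K$, and maps $s_i$ as in Lemma \ref{lem:system}. Work in the setting of \S\ref{sub:limit}. Let
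\[ Z_0=\{[G(s_iy)]\mid G\in D\text{ is a function on some }\RR^m,\text{ and }y\in\RR^m\}\sub\W^*. \]
Then $Z_0$ includes $D$ and contains each $\hat y$. It is closed under rudimentary functions, $\Sigma_0$ separation and rank. Each element of $Z_0$ belongs to some transitive $d\in D$, in the sense of $\W^*$.

\begin{claim}\label{clm:Z0}
$Z_0$ is a $\Sigma_0$-elementary substructure of $\W^*$, and it satisfies the same $\Sigma_1$ statements about elements of $D$. Its ordinals are standard, and its reals are the $\hat y$.
\end{claim}
\begin{proof}
Let $\theta$ be $\Sigma_0$, let $d\in D$, and suppose $\W^*\sats\exists v\in d\ \theta(v,[G(s_iy)])$. We find a witness in $Z_0$. Let $h\in D$ be given by \ref{fact:reduct}(c) for $d$. Let $B(y',z)$ hold iff there is $\xi$ such that $h(z,\xi)\in d$ and $\theta(h(z,\xi),G(y'))$. Let $G'(y',z)=h(z,\xi)$ for the least such $\xi$, or $\emptyset$ if there is none. Then $B,G'\in D$.

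We have $\exists z\,B(s_iy,z)$ for $U$-almost all $i$, and so by stability for all large $i$. By \ref{lem:system}(c) there is $z$ such that $[G'(s_iy,s_iz)]$ is a witness.

This gives $\Sigma_0$-elementarity. It also gives the agreement on $\Sigma_1$ statements: if such a statement about elements of $D$ is true, then the least $\Ss$-level containing a witness is in $D$. The ordinal values of any $G\in D$ give a $\C$-norm, so the ordinals of $Z_0$ are standard. Its reals are the $\hat y$ by \ref{lem:system}(c).
\end{proof}

If $n=0$, let $Z=Z_0$. Otherwise let $Z$ be the set of all values $\tau(a,\vec p_n)$ in $\M^*$, for $a\in Z_0$ and $\tau$ an $\rS_n$ Skolem term.

\begin{claim}\label{clm:N}
$Z$ satisfies all the hypotheses of Lemma \ref{lem:limit}. If $\sigma:\N\to Z$ is the uncollapse, then the reduct of $\N$ is the collapse $\bar\W$ of $Z_0$, and $\sigma(\vec p_{n+1}^{\,\N})=\vec p_{n+1}^{\,\M}$.
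\end{claim}
\begin{proof}
Suppose first that $n>0$. Then $\rS_n$ statements about $(a,\vec p_n)$ are $\Sigma_0$ over $\W$. We note three consequences.
\begin{enumerate}[label=--]
\item If $\tau(a,\vec p_n)\in a'$, where $a,a'\in Z_0$, then $\tau(a,\vec p_n)\in Z_0$. So $Z_0$ is an initial part of $Z$, and they have the same reals.
\item $Z$ contains witnesses to the $\rS_n$ statements about its elements which hold in $\M^*$. For some witness has the form $\tau'(z,a,\vec p_n)$, with $z$ a real of $\M^*$, $a\in Z_0$, and $\tau'$ a term depending only on the statement. The existence of such a $z$ is a $\Sigma_0$ fact about $a$ over $\W^*$, so we may take $z\in Z_0$. In particular $Z$ is $\Sigma_1$-elementary in $\M^*$ and closed under rank.
\item For $G\in D$, the ordinal values of $y\mapsto\tau(G(y),\vec p_n)$ give a $\C$-norm. So the ordinals of $Z$ are standard.
\end{enumerate}
So the first part of Lemma \ref{lem:limit} gives $\N$ and $\sigma$.

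We now argue as in the downward extension of embeddings lemma \cite{SZ}, by induction on $m\in[1,n]$. For $m<n$, let $\bar\rho_m=\sigma^{-1}(\rho_m^\M)$, or $\bar\rho_m=\OR(\N)$ if $\rho_m^\M=\OR(\M)$. Let $\bar\rho_n=\OR(\bar\W)$. Then $\N$ is $\rS_m$-generated by its base, $\bar\rho_m$ and $\sigma^{-1}(\vec p_m)$. For $m<n$ this is by closure under witnesses, and for $m=n$ it is by the definition of $Z$.

The bounded parts of the corresponding $\rS_m$ theory belong to $\N$, and $\sigma$ sends them to the corresponding theories of $\M^*$. For $m<n$ this holds because these theories witness $\rS_{m+1}$ statements. For $m=n$ it holds because $Z_0$ is amenable and $\Sigma_0$-elementary in $\W^*$. So $\rho_m^\N=\bar\rho_m$, and $\sigma$ maps $T_m^\N$ into $T_m^{\M^*}$.

The preimages of the solidity witnesses for $p_m$ are generalized solidity witnesses. Hence $p_m^\N=\sigma^{-1}(p_m)$ and $\N$ is $m$-sound (see \cite{Zeman}). This completes the induction. So $\bar\W$ is the reduct of $\N$, and $\sigma$ is an $n$-lift.

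Now suppose that $n=0$. By \ref{clm:Z0}, $\sigma$ is $\Sigma_1$-elementary on the cofinal set $\sigma^{-1}``D$. If $\M$ is type 1 or 2, then $D\cap(\mu^+)^\M$ is cofinal in $Z\cap(\mu^+)^\M$, because $(\mu^+)^\M$ is in $D$ and is $A$-regular. So $\sigma$ is a weak $0$-embedding.

For an ordinal $d\in D$, the $A$-cardinality $\delta$ of $d$ is in $D$: starting from $d$, pass finitely often to the first smaller ordinal which is seen, together with $A$, to map onto the present one. By \ref{clm:Z0}, $\sigma^{-1}(\delta)$ is the $A$-cardinality of $\sigma^{-1}(d)$ in $\N$. Every $A$-cardinal of $\N$ is at most some such $\sigma^{-1}(\delta)$, so by acceptability its image is an $A$-cardinal. Thus $\sigma$ is a $0$-lift.

Finally, let $n$ be arbitrary. Every element of $\bar\W$ has the form $\sigma^{-1}(G)(y)$, with $G\in D$ and $y$ a tuple of reals. By \ref{clm:Z0}, $\sigma^{-1}(G)$ is $\Sigma_1^{\bar\W}$-definable from $\sigma^{-1}(p)$ and $w$. So $\N$ is $\rS_{n+1}$-generated by its reals and $\sigma^{-1}(\vec p_{n+1})$, and $\rho_{n+1}^\N=\om$. Being a generalized solidity witness for $p$ is $\Pi_1$ over the reduct, and so passes down to $\bar\W$. Therefore $p_{n+1}^\N=\sigma^{-1}(p)$ and $\N$ is $(n+1)$-sound.
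\end{proof}

\begin{claim}\label{clm:fix}
$\N=\M$, and $\sigma(d)=d$ for all $d\in D$. Consequently:
\begin{enumerate}[label=\textup{(\alph*)}]
\item For $B\in\C$ and any tuple $y$, $y\in B$ iff $s_iy\in B$ for all large $i$.
\item Every element of $\W$ has the form $G(y)$, with $G\in D$ and $y$ a tuple of reals.
\end{enumerate}
\end{claim}
\begin{proof}
By \ref{clm:N} and \ref{lem:limit}, $\N\ins\M$. By \ref{clm:Z0} and \ref{fact:reduct}(b), $\sigma^{-1}(b)$ realizes over $\N$ the $\rS_{n+1}$ type that $b$ realizes over $\M$. So $\N=\M$.

Hence $\bar\W=\W$ and $\sigma(p)=p$. We also have $\sigma(w)=w$. If $d\in D$, its $\Sigma_1$ definition from $p,w$ holds of $\sigma(d)$ in $\W^*$, so $\sigma(d)=d$. Now (a) follows from $\sigma(y)=\hat y$, and (b) follows from the last paragraph of the proof of \ref{clm:N}.
\end{proof}

The stable sequence $\seq{x_i}$ was arbitrary. So by \ref{clm:fix}(a), every $B\in\C$ contains the limit of every stable sequence of its elements. Applying \ref{clm:fix}(b), say for a constant sequence, we see that every set of reals $G(y)\in\M$ is a section of $\{(x,y')\mid x\in G(y')\}\in\C$.

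It remains to verify lower semicontinuity. We do this inside $K$, since a $\C$-norm need not have a rank function in $\M$.

\begin{claim}\label{clm:lsc}
Let $\leq$ be a $\C$-norm, and let $\seq{x_i}\in K$ be stable with limit $x$. Then $x\leq x_i$ for all large $i$.
\end{claim}
\begin{proof}
Let $S$ be the set of all $x$ which are limits of stable sequences eventually strictly below $x$. Then $S\in K$. Suppose $S\neq\emptyset$, and let $x$ be a $\leq$-minimal element, as witnessed by $\seq{x_i}$. Take maps $s_i$ for this sequence, and let $x'$ be in the eventual class of the $x_i$. Then $x'<x$. Applying \ref{clm:fix}(a) to the relation $<$, we get
\[ s_ix'<s_ix=x_i\equiv x' \]
for all large $i$. The sequence $\seq{s_ix'}$ is in $K$, is stable, and converges to $x'$. So $x'\in S$, contradicting the minimality of $x$.
\end{proof}

This proves the second paragraph of the theorem.

Now let $S\sub\RR$ be $\bS_{n+1}^\M$. By \ref{fact:reduct}, $S=\{x\mid\W\sats\exists v\,\theta(v,x,a)\}$ for some $\Sigma_0$ formula $\theta$ and $a\in\W$. By \ref{clm:fix}(b), we have $a=G(z)$ for some $G\in D$ and real $z$, and every element of $\W$ belongs to some $d\in D$. For $d\in D$, the relation
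\[ \{(x,z')\mid\exists v\in d\ \theta(v,x,G(z'))\} \]
is in $\C$. So there are pairwise disjoint $C_k\in\C$, for $k<\om$, such that
\[ x\in S\iff\exists k\ (x,z)\in C_k. \]

Let $\seq{\leq_j}_{j<\om}$ list the $\C$-norms on $\RR^2$. We can take both lists to be definable over $\M$. The sequences of least $\Sigma_1$ definitions of the $C_k$ and the $\leq_j$ are then reals of $K$, hence of $\M$. So $k\mapsto C_k$ and $j\mapsto{\leq_j}$ are $\bS_{n+1}^\M$ functions.

The $j$th norm on $S$ compares first the $k$ such that $(x,z)\in C_k$, and then the position of $(x,z)$ in $\leq_j$. Its starred relation $x\leq_j^*x'$ holds iff for some $k$,
\[ (x,z)\in C_k,\quad(x',z)\notin\bigcup_{l<k}C_l,\quad\text{and}\quad\big[(x',z)\in C_k\Rightarrow(x,z)\leq_j(x',z)\big]. \]
The relation $<_j^*$ is obtained by replacing $\leq_j$ with $<_j$. Both are $\bS_{n+1}^\M$, uniformly in $j$.

If $x_i\to x$ with $x_i\in S$ and these norms eventually constant, then $\seq{(x_i,z)}$ is stable and eventually in a single $C_k$. So $(x,z)\in C_k$ by \ref{clm:fix}, and lower semicontinuity follows from \ref{clm:lsc}. This is the required scale.
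\end{proof}

\subsection{The scales analysis in $\Lp^X(\RR,\Upsilon)$}

\begin{corollary}\label{cor:Lp}
Assume $\DC_\RR$, and let $\Upsilon\sub\HC$ be self-scaled. Let $[\alpha,\beta]$ be a $\Sigma_1$ gap of $\M=\Lp^X(\RR,\Upsilon)$, with $\beta<l(\M)$, and suppose $\M|\alpha\sats\AD$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\bS_1^{\M|\alpha}$ has the scale property.
\item Suppose the gap is weak, and let $n$ be least such that $\rho_{n+1}^{\M|\beta}=\om$. Then $\bS_{n+1}^{\M|\beta}$ has the scale property. There is a self-justifying system contained in $\M|\beta$ which is Wadge cofinal in the sets of reals of $\M|\beta$.
\end{enumerate}
\end{corollary}
\begin{proof}
Part (a) is Theorem \ref{thm:begin} if $\alpha>1$. If $\alpha=1$ it follows from Theorem \ref{thm:weak}, since there are no proper segments. For (b), the failure of $\AD$ is a $\Sigma_1(\Ll^-)$ statement, so $\M|\beta\sats\AD$. Now apply Theorem \ref{thm:weak}.
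\end{proof}

For $X=\GO$, the corollary complements the nonexistence of scales inside gaps and at the ends of strong gaps \cite[5.14, 5.15]{ST}. It holds for every self-scaled $\Upsilon$, including $\Upsilon=\emptyset$. So the assumptions made in \cite[\S5.5]{ST} to reach all weak gaps are not needed for the existence of scales: neither super-small mouse capturing, nor the inclusion of $\Omega\rest\HC$ in the base, nor Wadge compatibility with all $\AD$ pointclasses.

\end{document}
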